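\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title{Global Exponential Stabilization of Linear and Diagonal Boundary Control Systems with State-Dependent Input Delay of Unrestricted Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper addresses the global stabilization of finite-dimensional linear systems and of diagonal boundary control systems whose input delay is a known bounded function of time and of the state. Predictor feedback requires the delay rate to stay below one, which in general confines it to a bounded region of attraction. We remove this requirement. A sampled-data feedback designed on a truncated model achieves global exponential stability whenever the spread of the delay is below an explicit threshold that depends only on the non-real unstable eigenvalues. If the unstable eigenvalues are real, as for reaction-diffusion equations, every bounded locally Lipschitz delay is compensated. For single-input plants the threshold is exact. On bounded sets, the closed loop is also input-to-state stable with fading memory of small disturbances, and it tolerates small errors in the delay.
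\end{abstract}

\section{Introduction}

Predictor feedback is the standard tool for stabilizing an unstable plant through a long input delay. It was developed for constant delays~\cite{artstein} and later extended to time-varying delays~\cite{krstic2010} and to the boundary control of Partial Differential Equations (PDEs)~\cite{krstic2009,prieur}. An exact predictor inverts the map $t\mapsto t-D(t)$. It therefore needs $\dot D<1$, which remains the standing assumption of recent designs~\cite{bhan}. When the delay depends on the state, this becomes a \emph{feasibility condition} on the closed-loop trajectories. For this reason the predictor of Bekiaris-Liberis and Krstic~\cite{blk} gives only regional stability in general, even for linear plants. Global results are available when the structure of the model enforces the condition for all states and inputs~\cite{blk}, as it does for transport delays with a positive speed~\cite{li}. Other designs allow $\dot D>1$, but they require the deviation from a nominal delay to be small, in amplitude~\cite{kk,lps,lsp} or on average~\cite{bmp}, or they apply to plants whose eigenvalues are all zero~\cite{zhou}. In discrete time, controllability under switching delays is studied in~\cite{jungers}. To our knowledge, it has remained open whether an exponentially unstable plant can be globally stabilized under a large state-dependent delay that violates the feasibility condition.

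We answer this question for linear plants, including a class of parabolic boundary control systems. Let the delay $D(t,X)$ take its values in an interval of length $\delta$. To each eigenvalue $\lambda=a+i\omega$ we attach a number $\delta^*(\lambda)$. It is infinite if $\omega=0$, it equals $2\pi/(3|\omega|)$ if $a=0$, and it always lies between $\pi/(2|\omega|)$ and $\pi/|\omega|$. If $\delta<\delta^*(\lambda)$ for all unstable eigenvalues, then every such delay can be globally compensated. The overshoot and the decay rate depend neither on the particular delay nor on its Lipschitz constants. If the inequality fails for a single-input plant, then some periodic delay makes stabilization impossible, even in open loop. Thus a delay rate larger than one is not in itself an obstruction to stabilizability. An obstruction arises only through resonance with an oscillatory mode.

The starting point is the approach of Lhachemi, Shorten and Prieur~\cite{lsp}, which builds on~\cite{kk,ls}. After a spectral reduction, they work with exponentially weighted supremum norms instead of Lyapunov functionals. A sector condition bounds the neglected modes by the amplitude of the boundary input, and a small gain argument absorbs the delay mismatch. Such estimates do not depend on the order in which the input values reach the plant. In~\cite{lsp} they yield Input-to-State Stability (ISS) for small unknown variations around a constant delay. Here they provide a priori bounds, continuous dependence and robustness around an arbitrary state-dependent delay. The new ingredient is a finite family of input pulses that moves the truncated model in any prescribed direction, however the delay varies. Its construction rests on a sharp comparison inequality for damped trigonometric polynomials. Brouwer's theorem then replaces the inversion of $t-D$. The use of fixed point theorems for controllability is classical~\cite{lukes}, and the form of our controller is borrowed from generalized holds~\cite{kabamba} and act-and-wait control~\cite{insperger}.

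Section~\ref{sec:setting} describes the plant and the controller and states the results. The truncated model is studied in Section~\ref{sec:truncated}, and the stability of the full system is proved in Section~\ref{sec:full}. Section~\ref{sec:sharp} shows that the threshold is sharp, and Section~\ref{sec:conclusion} concludes.

\section{Problem setting and main results}\label{sec:setting}

Finite-dimensional spaces carry the Euclidean norm. We write $x_\pm=\max(\pm x,0)$, $\|f\|_\infty$ for the supremum norm, and $\Lip(f)$ for the Lipschitz constant of $f$. A \emph{trigonometric polynomial} is a real-valued finite sum $\sum_\nu c_\nu e^{i\nu t}$ with arbitrary real frequencies $\nu$. A \emph{pulse} is a compactly supported Lipschitz function on $\R$.

\subsection{Preliminary definitions}

Let $\cH$ be a real Hilbert space. We fix $0\le D_1\le D_2$ and call $\delta=D_2-D_1$ the \emph{spread} of the delay.

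\begin{definition}[Admissible delay]
A map $D:\R_+\times\cH\to[D_1,D_2]$ is admissible if it is Borel measurable in $t$ and if, for each $R>0$, there is $L_D(R)\ge0$ such that
\[
|D(t,X)-D(t,X')|\le L_D(R)\|X-X'\|\qquad\text{for } t\ge0,\ \|X\|,\|X'\|\le R .
\]
\end{definition}

\begin{definition}[Critical spread]\label{def:crit}
Let $\lambda\in\C$, $a=|\Re\lambda|$ and $\omega=|\Im\lambda|$. If $\omega=0$, set $\delta^*(\lambda)=+\infty$. Otherwise let
\[
F_\lambda(t)=e^{-at}\cos\omega t,\qquad I_\lambda=\Big[-\frac{\pi}{2\omega},\frac{\pi}{2\omega}\Big],\qquad \overline F_\lambda=\max_{I_\lambda}F_\lambda ,
\]
and set
\begin{equation}\label{eq:crit}
\delta^*(\lambda)=\max\big\{t'-t\;:\;t,t'\in I_\lambda,\ F_\lambda(t)+F_\lambda(t')\ge\overline F_\lambda\big\}.
\end{equation}
For a square matrix $A$, $\delta^*(A)$ is the minimum of $\delta^*(\lambda)$ over the eigenvalues of $A$.
\end{definition}

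\begin{remark}
On $I_\lambda$, the function $F_\lambda$ increases strictly from $0$ to $\overline F_\lambda$, which is reached at $t_\lambda=-\omega^{-1}\arctan(a/\omega)$, and then decreases strictly to $0$. The pair $(t_\lambda,\pi/(2\omega))$ is feasible in \eqref{eq:crit}, while the pair of endpoints is not. Hence
\[
\frac\pi2+\arctan\frac a\omega\le\omega\,\delta^*(\lambda)<\pi .
\]
If $a=0$, the sum-to-product formula for cosines gives $\delta^*(\lambda)=2\pi/(3\omega)$, that is, one third of the period.
\end{remark}

\subsection{Problem and control strategy}

The plant has input $v(t)\in\R^m$ and is written in modal form:
\begin{equation}\label{eq:plant}
\dot Y=AY+Bv,\qquad \dot Z=A_sZ+B_sv,\qquad \dot c_j=\lambda_jc_j+b_jv\quad(j\in\mathcal J).
\end{equation}
Here $Y\in\R^n$ with $n\ge1$, $Z\in\R^{n_s}$, the set $\mathcal J$ is at most countable, and $b_j\in\C^{1\times m}$. The blocks $Z$ and $c=(c_j)_j$ may be absent. The state is $X=(Y,W)$ with $W=(Z,c)$, and $\cH=\R^n\times\R^{n_s}\times\ell^2(\mathcal J;\C)$. The first equation in \eqref{eq:plant} is the \emph{truncated model}.

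\begin{assum}\label{A1}
The pair $(A,B)$ is controllable.
\end{assum}

\begin{assum}\label{A2}
There are $\alpha,\xi>0$ such that all the $\lambda_j$ and all the eigenvalues of $A_s$ have real part at most $-\alpha$, and
\[
|\lambda_j|\le\xi|\Re\lambda_j|\quad(j\in\mathcal J),\qquad \sum_{j\in\mathcal J}\frac{\|b_j\|^2}{|\lambda_j|^2}<\infty .
\]
\end{assum}

\begin{remark}
Every stabilizable finite-dimensional system that is not already exponentially stable takes this form, with $A$ carrying exactly the eigenvalues of nonnegative real part. The same holds for the real Riesz-spectral boundary control systems of~\cite{lsp}, up to an equivalent norm. The inequality involving $\xi$ is the sector condition of that paper, and the summability follows from the existence of a lifting operator. If the physical states form a closed subspace of $\cH$, a delay defined on that subspace is extended to $\cH$ by orthogonal projection.
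\end{remark}

The input applied to the plant is
\begin{equation}\label{eq:input}
v(t)=u\big(t-\widetilde D(t,X(t))\big)+d(t),
\end{equation}
where $u$ is the control, $\widetilde D$ is an admissible delay and $d$ is a disturbance. The initial data are $X(0)=X_0\in\cH$ and a Lipschitz history $u|_{[-D_2,0]}=u_0$. The controller knows an admissible model $D$ of $\widetilde D$ and measures $X+e$. The signals $d$ and $e$ are Borel measurable and locally bounded. The \emph{nominal case} is $\widetilde D=D$, $d=0$, $e=0$.

The controller is specified by a period $T>D_2$, constants $K,\rho>0$, and pulses $U_1,\dots,U_N:\R\to\R^m$ that vanish outside $[0,T-D_2]$. Set
\[
U^p=\sum_{i=1}^Np_iU_i\quad(p\in\R^N),\qquad t_k=D_2+1+kT\quad(k\ge0).
\]
For $\widehat X\in\cH$, consider the solution of \eqref{eq:plant} on $[t_k,t_{k+1}]$ with
\[
X(t_k)=\widehat X,\qquad v(t)=U^p\big(t-t_k-D(t,X(t))\big),
\]
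and let $P_k(\widehat X,p)$ be its component $Y(t_{k+1})$. At time $t_k$ the controller reads $\widehat X_k=(\widehat Y_k,\widehat W_k)=X(t_k)+e(t_k)$ and selects any $p^k\in\R^N$ such that
\begin{equation}\label{eq:select}
\|p^k\|\le K\|\widehat Y_k\|,\qquad \|P_k(\widehat X_k,p^k)\|\le\rho\|\widehat Y_k\| .
\end{equation}
The control law is
\begin{equation}\label{eq:law}
u(t)=(1-t)_+\,u_0(0)\ \text{ on }[0,t_0],\qquad u(t)=U^{p^k}(t-t_k)\ \text{ on }[t_k,t_{k+1}].
\end{equation}
The control is locally Lipschitz and vanishes on each interval $[t_k-D_2,t_k]$. In particular, it coincides with $U^{p^k}(\cdot-t_k)$ on the whole of $[t_k-D_2,t_{k+1}]$.

\subsection{Well-posedness and supremum norm estimates}

Solutions are mild solutions: each equation in \eqref{eq:plant} holds in the sense of the variation of constants formula. We write $X(t)=S(t)X(0)+(\Phi v)(t)$. The next two lemmas are proved in Appendix~\ref{app}. The first is essentially the modal estimate of~\cite{lsp,ls}.

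\begin{lemma}\label{lem:sup}
Let Assumption~\ref{A2} hold and let $v\in L^\infty_{\rm loc}(\R_+;\R^m)$. Then $X\in\mathcal C^0(\R_+;\cH)$. For each $\kappa\in(0,\alpha)$ there is $C>0$ such that
\begin{equation}\label{eq:tail}
\|W(t)\|\le Ce^{-\kappa t}\|W(0)\|+C\esssup_{s\in[0,t]}e^{-\kappa(t-s)}\|v(s)\| .
\end{equation}
For all large $\mu$ there is $\gamma(\mu)$, with $\gamma(\mu)\to0$ as $\mu\to+\infty$, such that
\begin{equation}\label{eq:gain}
e^{-\mu t}\|(\Phi v)(t)\|\le\gamma(\mu)\esssup_{s\in[0,t]}e^{-\mu s}\|v(s)\| .
\end{equation}
The constants do not depend on $t$, $X(0)$ or $v$.
\end{lemma}

Consequently, for each $T>0$ there is $C_T\ge1$ such that, on any interval $[\tau,\tau+T]$,
\begin{equation}\label{eq:apriori}
\|X\|_\infty\le C_T\big(\|X(\tau)\|+\|v\|_\infty\big).
\end{equation}

\begin{lemma}\label{lem:wp}
Let Assumption~\ref{A2} hold, and let $\tau\ge0$ and $T>0$. For every initial state at time $\tau$, every admissible delay, every Lipschitz control on $[\tau-D_2,\tau+T]$ and every bounded Borel disturbance, system \eqref{eq:plant}, \eqref{eq:input} has a unique continuous solution on $[\tau,\tau+T]$.

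Let $X$ be a solution with control $u$, delay $D$ and no disturbance. Let $X'$ be a solution with control $u'$, delay $D'$ and disturbance $d$. Suppose that $\|X\|_\infty,\|X'\|_\infty\le R$ and $\Lip(u)L_D(R)\le\Lambda$. Then
\begin{equation}\label{eq:sens}
\|X-X'\|_\infty\le\Gamma\Big(\|X(\tau)-X'(\tau)\|+\|u-u'\|_\infty+\Lip(u)\|D-D'\|_\infty+\|d\|_\infty\Big),
\end{equation}
where $\Gamma$ depends only on the plant, $T$ and $\Lambda$.
\end{lemma}

Thus $P_k$ is well defined, and $P_k(\widehat X,\cdot)$ is continuous. Moreover, each sequence of selections in \eqref{eq:select} determines a unique closed-loop solution on $\R_+$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold, let $\kappa\in(0,\alpha)$, and suppose that
\begin{equation}\label{eq:cond}
\delta<\delta^*(A).
\end{equation}
Then there exist $T$, $K$, pulses $U_1,\dots,U_N$ and $M\ge1$, depending only on the plant, $D_1$, $D_2$ and $\kappa$, such that the following holds for $\rho=e^{-\kappa T}/4$ and every admissible delay $D$.
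\begin{enumerate}
\item[(a)] For every $k$ and every $\widehat X=(\widehat Y,\widehat W)$ there is $p$ with $\|p\|\le K\|\widehat Y\|$ and $P_k(\widehat X,p)=0$. Hence \eqref{eq:select} can always be satisfied.
\item[(b)] In the nominal case, for all initial data and all selections in \eqref{eq:select},
\begin{equation}\label{eq:ges}
\|X(t)\|+\|u(t)\|\le Me^{-\kappa t}\big(\|X_0\|+\|u_0\|_\infty\big),\qquad t\ge0 .
\end{equation}
\item[(c)] For every $R>0$ there are $\varepsilon,\overline C>0$ with the following property. If $\|X_0\|+\|u_0\|_\infty\le R$, $\|\widetilde D-D\|_\infty\le\varepsilon$ and $\|d(t)\|+\|e(t)\|\le\varepsilon$ for all $t$, then for all $t\ge0$
\begin{equation}\label{eq:iss}
\|X(t)\|+\|u(t)\|\le Me^{-\kappa t}\big(\|X_0\|+\|u_0\|_\infty\big)+\overline C\sup_{s\in[0,t]}e^{-\kappa(t-s)}\big(\|d(s)\|+\|e(s)\|\big).
\end{equation}
If $D$ does not depend on the state, then $\varepsilon$ and $\overline C$ can be chosen independently of $R$, and no smallness of $d$ and $e$ is needed.
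\end{enumerate}
\end{theorem}

The second result shows that \eqref{eq:cond} cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{A2} hold. Let $\lambda=a+i\omega$, with $a\ge0$ and $\omega>0$, and let $w\in\C^n\setminus\{0\}$ be such that $w^\top A=\lambda w^\top$ and $w^\top B$ is real. Suppose that $\delta\ge\delta^*(\lambda)$ and $d=0$.
\begin{enumerate}
\item[(a)] There are a periodic piecewise continuous delay $D^0:\R\to[D_1,D_2]$ and a hyperplane $\Pi\subset\R^n$ such that, if $Y(0)\notin\Pi$, then every locally bounded Borel control gives $\limsup_{t\to\infty}e^{-at}\|Y(t)\|>0$.
\item[(b)] Append to the plant the stable scalar equation $\dot r=-r$. There is $D\in\mathcal C^\infty(\R;[D_1,D_2])$ such that, for the autonomous state-dependent delay $D(r(t))$, there are no $M,\kappa>0$ for which every initial state, with $u_0=0$, admits a Borel control satisfying \eqref{eq:ges}.
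\end{enumerate}
\end{theorem}

If $m=1$, any left eigenvector can be scaled so that $w^\top B$ is real. The two theorems therefore give the following characterization.

\begin{corollary}\label{cor}
Let $m=1$, let Assumptions~\ref{A1} and~\ref{A2} hold, and let all eigenvalues of $A$ have nonnegative real part. The following are equivalent.
\begin{enumerate}
\item[(i)] $\delta<\delta^*(A)$.
\item[(ii)] For every admissible delay, some feedback achieves \eqref{eq:ges} for some $M,\kappa>0$ and all initial data.
\item[(iii)] For every periodic piecewise continuous delay $D(t)\in[D_1,D_2]$ and every $X_0$, with $u_0=0$, some locally bounded Borel control gives $X(t)\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $A$ has real spectrum, condition \eqref{eq:cond} is void. Consider, for any $c_0\in\R$, the equation
\[
y_t=y_{xx}+c_0y,\qquad y(t,0)=0,\qquad y(t,1)=u\big(t-D(t,y(t,\cdot))\big).
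\]
In the sine basis, $\lambda_j=c_0-j^2\pi^2$ and $b_j=(-1)^{j+1}\sqrt2\,j\pi$. Assumptions~\ref{A1} and~\ref{A2} hold for any truncation with $\lambda_{n+1}<0$, with $\alpha=-\lambda_{n+1}$. Hence this equation is globally stabilizable in $L^2(0,1)$, at any prescribed rate, for every bounded delay that is admissible on $L^2(0,1)$.
\end{remark}

\begin{remark}
The selection \eqref{eq:select} is a finite-dimensional search. If $\widehat Y_k\ne0$, then by (a) and continuity any dense sequence in the ball $\|p\|\le K\|\widehat Y_k\|$ contains a valid $p^k$. If $D$ does not depend on the state, then $P_k$ is linear in $(\widehat Y,p)$, and the least-norm solution of $P_k=0$ is a linear feedback. In the nominal case, choosing $P_0=0$ gives $Y(t)=0$ for all $t\ge t_1$.
\end{remark}

\section{Steering of the truncated model}\label{sec:truncated}

For a continuous function $g$ and a pulse $U$, both with values in $\R^m$ or both scalar, define
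\[
J(g,U)=\int_\R\min_{\theta\in[D_1,D_2]}\langle g(t),U(t-\theta)\rangle\diff t .
\]
This is a lower bound for $\int\langle g(t),U(t-\theta(t))\rangle\diff t$, valid for every measurable $\theta(\cdot)$ with values in $[D_1,D_2]$. The functional $J$ is positively homogeneous in each argument and superadditive in $U$. For fixed $U$, it is continuous in $g$ for locally uniform convergence. Moreover,
\begin{equation}\label{eq:shift}
J\big(c\,g(\cdot+\tau),U\big)=J\big(g,c\,U(\cdot-\tau)\big),\qquad c,\tau\in\R .
\end{equation}

\subsection{Preliminary lemmas}

For $F\in\mathcal C^1(\R;\R)$, set
\begin{equation}\label{eq:Psi}
\Psi_F(s)=F(s+\delta)-\int_s^{s+\delta}(F')_+\diff t=F(s)-\int_s^{s+\delta}(F')_-\diff t .
\end{equation}
We use the Bernstein--Szeg\H{o} inequality in the form due to Duffin and Schaeffer~\cite{ds}; see also~\cite[Sec.~11.4]{boas}. If $Q$ is an entire function of exponential type at most $\omega$ that is real on $\R$ and satisfies $|Q|\le1$ there, then
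\begin{equation}\label{eq:BS}
(Q')^2+\omega^2Q^2\le\omega^2\quad\text{on }\R .
\end{equation}
The next lemma shows that a single damped cosine is the worst case for $\Psi$.

\begin{lemma}\label{lem:compare}
Let $a\ge0$, $\omega>0$, $\lambda=a+i\omega$ and $\delta<\delta^*(\lambda)$. Let $Q$ be a trigonometric polynomial with frequencies in $[-\omega,\omega]$ such that $|Q|\le1$ and $Q(0)=1$. Then $F(t)=e^{-at}Q(t)$ satisfies $\Psi_F(s)>0$ for some $s$.
\end{lemma}

\begin{proof}
After rescaling time, we may assume $\omega=1$.

\emph{Step 1: the case $Q=\cos$.} Let $(t,t')$ be a maximizer in \eqref{eq:crit}. If $t'<t_\lambda$ or $t>t_\lambda$, moving that point to $t_\lambda$ would preserve feasibility and increase $t'-t$. Hence $t\le t_\lambda\le t'$. Choose $[s,s']\subset[t,t']$ of length $\delta$ and containing $t_\lambda$. At least one endpoint has moved strictly toward $t_\lambda$, so
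\[
\Psi_{F_\lambda}(s)=F_\lambda(s)+F_\lambda(s')-\overline F_\lambda>0 .
\]
Note that $-\pi/2\le s\le0$ and $s'\le\pi/2$. It remains to show that $\Psi_F(s)\ge\Psi_{F_\lambda}(s)$.

\emph{Step 2: comparison for negative times.} For $0<r<1$, inequality \eqref{eq:BS} shows that $\arccos(rQ)$ is $1$-Lipschitz. Letting $r\to1$, so is $\phi=\arccos Q$. Since $\phi(0)=0$, we have $0\le\phi(t)\le|t|$. Almost everywhere,
\begin{equation}\label{eq:Fprime}
F'(t)=e^{-at}\big(-\phi'\sin\phi-a\cos\phi\big)\le e^{-at}\big(\sin\phi-a\cos\phi\big).
\end{equation}
The function $\sin-a\cos$ is increasing on $[0,\pi/2]$. Therefore, on $[-\pi/2,0]$,
\begin{equation}\label{eq:left}
F'(t)\le e^{-at}\big(\sin|t|-a\cos t\big)=F_\lambda'(t),\qquad F(t)\ge F_\lambda(t).
\end{equation}
If $s'\le0$, the conclusion follows from \eqref{eq:Psi}.

\emph{Step 3: comparison for positive times.} Suppose that $s'>0$. On $[0,s']$, set $\zeta(t)=\phi(t)+s'-t$, so that $0\le\phi\le\zeta\le s'\le\pi/2$. We claim that, almost everywhere on $[0,s']$,
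\begin{equation}\label{eq:right}
(F')_+\le e^{-as'}(1-\phi')\sin\zeta=\frac{\diff}{\diff t}\big(e^{-as'}\cos\zeta\big).
\end{equation}
The right-hand side is nonnegative. Where $\phi'\ge0$, we have $F'\le0$ and the claim holds. To treat the points where $\phi'<0$, let $f(x)=e^{-ax}(\sin x-a\cos x)$. Since $f'(x)=(1+a^2)e^{-ax}\cos x$, the function $f$ is nondecreasing on $[0,\pi/2]$. By \eqref{eq:Fprime} and the identity $t-\phi+\zeta=s'$,
\[
F'\le e^{-a(t-\phi)}f(\phi)\le e^{-a(t-\phi)}f(\zeta)=e^{-as'}(\sin\zeta-a\cos\zeta)\le e^{-as'}(1-\phi')\sin\zeta .
\]
This proves \eqref{eq:right}. Since $\zeta(0)=s'$ and $\zeta(s')=\phi(s')$, integration gives
\[
\int_0^{s'}(F')_+\diff t\le F(s')-F_\lambda(s') .
\]
Together with \eqref{eq:left} and the fact that $F_\lambda'\le0$ on $[0,\pi/2]$, this yields
\[
\Psi_F(s)\ge F_\lambda(s')-\int_s^0(F_\lambda')_+\diff t=\Psi_{F_\lambda}(s)>0 .\qedhere
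\]
\end{proof}

We shall use the following consequence of Dirichlet's approximation theorem. For any finite set of frequencies, there are times $\tau_k\to+\infty$ such that $e^{i\nu\tau_k}\to1$ for each of them. In particular, $\sup Q=\limsup_{t\to+\infty}Q(t)$ for every trigonometric polynomial $Q$.

\begin{lemma}\label{lem:pulse}
Let $h(t)=e^{-at}q(t)$, where $a\in\R$ and $q\neq0$ is a trigonometric polynomial with largest frequency $\omega\ge0$. If $\delta<\delta^*(a+i\omega)$, then $J(h,U)>0$ for some scalar pulse $U$.
\end{lemma}

\begin{proof}
Translating $U$, we may assume that $[D_1,D_2]=[0,\delta]$. The functional $J$ is unchanged when $h(t)$ and $U(t)$ are replaced by $h(-t)$ and $U(-t-\delta)$, so we may assume that $a\ge0$. By \eqref{eq:shift}, we may also multiply $h$ by any nonzero real number.

Let $s_2>s_1+\delta$ and $\epsilon>0$. Let $U$ take values in $[0,1]$, equal $1$ on $[s_1,s_2]$, and vanish outside $[s_1-\epsilon,s_2+\epsilon]$. The integrand of $J(h,U)$ equals $h$ on $[s_1+\delta,s_2]$, is at least $-h_-$ everywhere, and vanishes outside $[s_1-\epsilon,s_2+\delta+\epsilon]$. Since $\epsilon$ can be taken arbitrarily small, it suffices to find $s_1,s_2$ such that
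\[
J_0=\int_{s_1+\delta}^{s_2}h\diff t-\int_{s_1}^{s_1+\delta}h_-\diff t-\int_{s_2}^{s_2+\delta}h_-\diff t>0 .
\]
If $q$ is constant, we may take it positive, and then $J_0>0$. If $a=0$ and $q$ has a nonzero mean, we may take this mean positive, and then $J_0\to+\infty$ as $s_2\to+\infty$.

In the remaining cases $\omega>0$ and $h=-F'$ with $F(t)=e^{-at}Q(t)$, where $Q$ is a nonconstant trigonometric polynomial with frequencies in $[-\omega,\omega]$. If $a=0$, we add a constant to $Q$ so that $\sup Q=-\inf Q$. Multiplying $h$ by a nonzero number, we obtain $\sup Q=\sup|Q|=1$. By \eqref{eq:Psi},
\[
J_0=\Psi_F(s_1)+\Psi_{-F}(s_2).
\]
Choose $\tau_k\to+\infty$ with $Q(\tau_k)\to1$. Along a subsequence, $e^{i\nu\tau_k}$ converges for each frequency $\nu$ of $Q$. Then $Q(\cdot+\tau_k)$ converges uniformly, together with its derivative, to a trigonometric polynomial $Q_*$ that satisfies the hypotheses of Lemma~\ref{lem:compare}. With $F_*(t)=e^{-at}Q_*(t)$ and $s$ given by that lemma,
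\[
e^{a\tau_k}\Psi_F(s+\tau_k)\longrightarrow\Psi_{F_*}(s)>0 .
\]
So $\Psi_F$ is positive at arbitrarily large times. Fix $s_1$ with $\Psi_F(s_1)>0$. If $a>0$, then $\Psi_{-F}(s_2)\to0$ as $s_2\to+\infty$. If $a=0$, then $\sup(-Q)=1$, and the same argument shows that $\Psi_{-F}$ is positive at arbitrarily large times. In both cases $J_0>0$ for a suitable $s_2>s_1+\delta$.
\end{proof}

\subsection{Construction of the control law}

For $\eta\in\R^n$, let $g_\eta(t)=B^\top e^{-A^\top t}\eta$.

\begin{lemma}\label{lem:family}
Let Assumption~\ref{A1} and \eqref{eq:cond} hold. There are $T>D_2$, pulses $U_1,\dots,U_N$ vanishing outside $[0,T-D_2]$, constants $k_1,k_2>0$ and a continuous map $p:\R^n\to\R^N$ such that
\begin{equation}\label{eq:family}
J\big(g_\eta,U^{p(\eta)}\big)\ge k_1\|\eta\|^2,\qquad\|p(\eta)\|\le k_2\|\eta\|,\qquad\eta\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one pulse for each direction.} Let $\eta\ne0$. By controllability, some scalar component $g$ of $g_\eta$ is not identically zero. Write $g(t)=\sum_\lambda\Theta_\lambda(t)e^{-\lambda t}$, where $\lambda$ ranges over the eigenvalues of $A$ and the $\Theta_\lambda$ are polynomials. Let $a$ be the least real part among the $\lambda$ with $\Theta_\lambda\ne0$. Let $l$ be the largest degree of $\Theta_\lambda$ among those with real part $a$. Then
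\[
g(t)=t^le^{-at}\big(q(t)+o(1)\big)\qquad\text{as }t\to+\infty,
\]
where $q\ne0$ is a trigonometric polynomial. If $\omega$ is its largest frequency, then $a+i\omega$ is an eigenvalue of $A$. By \eqref{eq:cond} and Lemma~\ref{lem:pulse}, there is a scalar pulse $U$ such that $J(h,U)>0$ for $h(t)=e^{-at}q(t)$.

Take $\tau_k\to+\infty$ such that $q(\cdot+\tau_k)\to q$ uniformly. Then $\tau_k^{-l}e^{a\tau_k}g(\cdot+\tau_k)\to h$ locally uniformly. By continuity of $J$ and \eqref{eq:shift}, we have $J(g,U(\cdot-\tau_k))>0$ for large $k$. Placing this pulse in the input channel corresponding to $g$, we obtain an $\R^m$-valued pulse $V_\eta$ supported in $(0,+\infty)$ with $J(g_\eta,V_\eta)>0$.

\emph{Step 2: a finite family.} For a fixed pulse $V$, the map $\eta\mapsto J(g_\eta,V)$ is continuous. By compactness of the unit sphere, there are finitely many pulses $U_1,\dots,U_N$ from Step~1 such that $\max_iJ(g_\eta,U_i)>0$ for every unit vector $\eta$. Choose $T$ so that they are all supported in $[0,T-D_2]$, and set
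\[
p_i(\eta)=J(g_\eta,U_i)_+ .
\]
The map $p$ is continuous, positively homogeneous, and nonzero away from the origin. Hence $\sqrt{k_1}\|\eta\|\le\|p(\eta)\|\le k_2\|\eta\|$ for some $k_1,k_2>0$. By superadditivity,
\[
J\big(g_\eta,U^{p(\eta)}\big)\ge\sum_{i=1}^Np_i(\eta)J(g_\eta,U_i)=\|p(\eta)\|^2\ge k_1\|\eta\|^2 .\qedhere
\]
\end{proof}

From now on $T$ and the pulses are those of Lemma~\ref{lem:family}, and $K=k_2/k_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\widehat Y=0$, take $p=0$. Otherwise define $\mathcal G(\eta)=e^{-AT}P_k(\widehat X,p(\eta))$. This map is continuous by Lemma~\ref{lem:wp}. Let $\theta_\eta(t)\in[D_1,D_2]$ be the value of the delay at time $t_k+t$ along the corresponding trajectory. Then
\[
\mathcal G(\eta)=\widehat Y+\int_0^Te^{-At}B\,U^{p(\eta)}\big(t-\theta_\eta(t)\big)\diff t .
\]
The integrand of $J(g_\eta,U^{p(\eta)})$ vanishes outside $[0,T]$. Therefore, whatever the function $\theta_\eta$ is,
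\[
\langle\eta,\mathcal G(\eta)\rangle\ge\langle\eta,\widehat Y\rangle+J\big(g_\eta,U^{p(\eta)}\big)\ge\|\eta\|\big(k_1\|\eta\|-\|\widehat Y\|\big).
\]
A continuous vector field on a closed ball of $\R^n$ centered at the origin, such that $\langle\eta,\mathcal G(\eta)\rangle\ge0$ on the boundary, has a zero in the ball. This is a standard consequence of Brouwer's theorem~\cite[Sec.~9.1]{evans}. Applying it to the ball of radius $\|\widehat Y\|/k_1$ gives $\eta$ with $P_k(\widehat X,p(\eta))=0$ and $\|p(\eta)\|\le K\|\widehat Y\|$.
\end{proof}

\section{Exponential ISS of the infinite-dimensional system}\label{sec:full}

We now prove items (b) and (c) of Theorem~\ref{thm:main}. By \eqref{eq:select}, there is $K_1>0$, depending only on $K$ and the pulses, such that
\begin{equation}\label{eq:K1}
\|U^{p^k}\|_\infty+\Lip(U^{p^k})\le K_1\|\widehat Y_k\| .
\end{equation}
Introduce
\[
E_0=\|X_0\|+\|u_0\|_\infty,\qquad y_k=e^{\kappa t_k}\|Y(t_k)\|,\qquad \Omega(t)=\sup_{s\in[0,t]}e^{\kappa s}\big(\|d(s)\|+\|e(s)\|\big).
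\]
Note that $e^{\kappa t_k}\|\widehat Y_k\|\le y_k+\Omega(t_k)$.

\emph{Step 1: a bound that does not involve the delay.} By \eqref{eq:input}, \eqref{eq:law} and \eqref{eq:K1},
\[
e^{\kappa t}\big(\|u(t)\|+\|v(t)\|\big)\le
\begin{cases}
2e^{\kappa t_0}\|u_0\|_\infty+\Omega(t),& t\in[0,t_0],\\[2pt]
2K_1e^{\kappa T}\big(y_k+\Omega(t)\big)+\Omega(t),& t\in[t_k,t_{k+1}].
\end{cases}
\]
We estimate $W$ by \eqref{eq:tail} on $[0,t]$. We estimate $Y$ by the variation of constants formula, starting from the last sampling time, or from $0$ if $t\le t_0$. This gives $C_1\ge1$, independent of $D$, $\widetilde D$ and the data, such that
\begin{equation}\label{eq:step1}
y_0\le C_1\big(E_0+\Omega(t_0)\big),\qquad
e^{\kappa t}\big(\|X(t)\|+\|u(t)\|\big)\le C_1\Big(E_0+\max_{k:\,t_k\le t}y_k+\Omega(t)\Big).
\end{equation}
An empty maximum is zero. Set $M=C_1(1+C_1)$.

\emph{Step 2: choice of the constants.} Given $R>0$, set
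\[
R_1=MR+2,\qquad R_2=C_T(R_1+K_1R_1+1).
\]
Let $\Gamma$ be the constant of Lemma~\ref{lem:wp} for $\Lambda=K_1R_1L_D(R_2)$, and set
\[
C_2=1+4\Gamma e^{\kappa T},\qquad\overline C=C_1(1+C_1+C_2),\qquad\varepsilon=\min\Big\{1,\frac1{\overline C},\frac{\rho}{\Gamma K_1}\Big\}.
\]

\emph{Step 3: small gain argument.} Under the hypotheses of (c), we show by induction that
\begin{equation}\label{eq:induction}
y_k\le\max\big\{y_0,\,C_2\Omega(t_k)\big\},\qquad k\ge0 .
\end{equation}
This is clear for $k=0$. Assume that it holds up to index $k$. Then \eqref{eq:step1} gives
\begin{equation}\label{eq:weighted}
e^{\kappa t}\big(\|X(t)\|+\|u(t)\|\big)\le ME_0+\overline C\,\Omega(t),\qquad 0\le t\le t_k .
\end{equation}
Since $e^{-\kappa t}\Omega(t)\le\varepsilon$, we obtain $\|X(t_k)\|\le MR+1$ and $\|\widehat X_k\|\le R_1$. By \eqref{eq:apriori} and \eqref{eq:K1}, both the predicted and the actual trajectory are bounded by $R_2$ on $[t_k,t_{k+1}]$. They are driven by the same control. Thus \eqref{eq:sens}, \eqref{eq:select} and \eqref{eq:K1} yield
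\[
\|Y(t_{k+1})\|\le(\rho+\Gamma K_1\varepsilon)\|\widehat Y_k\|+\Gamma\Big(\|e(t_k)\|+\sup_{[t_k,t_{k+1}]}\|d\|\Big).
\]
We multiply by $e^{\kappa t_{k+1}}$ and use $\rho+\Gamma K_1\varepsilon\le e^{-\kappa T}/2$ to get
\[
y_{k+1}\le\tfrac12\big(y_k+\Omega(t_k)\big)+2\Gamma e^{\kappa T}\Omega(t_{k+1})\le\tfrac12y_k+\tfrac12C_2\Omega(t_{k+1}).
\]
As $\Omega$ is nondecreasing, \eqref{eq:induction} holds at index $k+1$. Hence \eqref{eq:weighted} holds for all $t\ge0$, which is \eqref{eq:iss}.

\emph{Step 4: the global statements.} In the nominal case, the hypotheses of (c) hold for every $R\ge E_0$, and $\Omega=0$. Since $M$ depends neither on $R$ nor on $D$, this proves (b). If $D$ does not depend on the state, we may take $L_D=0$ and $\Lambda=0$. Then $\Gamma$, $\overline C$ and $\varepsilon$ do not depend on $R$, and \eqref{eq:sens} applies without any bound on the trajectories. The smallness of $d$ and $e$ was used only to obtain such a bound, so it can be dropped. The proof of Theorem~\ref{thm:main} is complete.\hfill$\square$

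\section{Sharpness of the threshold}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. The idea is to make the plant read each input value twice, with opposite effects on one coordinate of the state. Set $\ell=\pi/(2\omega)$, $\beta=w^\top B$ and $F=F_\lambda$. Note that $F(t)=\Re e^{-\lambda t}$ and $F(t+2\ell)=-e^{-2a\ell}F(t)$.

\begin{proof}[Proof of (a)]
For $t\in(t_\lambda,\ell)$, define $\sigma(t)\in(-\ell,t_\lambda)$ by
\[
F(\sigma(t))=\overline F_\lambda-F(t).
\]
Since $F'>0$ on $(-\ell,t_\lambda)$ and $F'<0$ on $(t_\lambda,\ell)$, the map $\sigma$ is a smooth increasing bijection between these intervals, and $F'(\sigma(t))\sigma'(t)=-F'(t)$. By \eqref{eq:crit},
\[
0<t-\sigma(t)\le\delta^*(\lambda)\le\delta .
\]
Let $\Delta:\R\to[D_1,D_2]$ be the $2\ell$-periodic function equal to $D_1$ on $[-\ell,t_\lambda]$ and to $D_1+t-\sigma(t)$ on $(t_\lambda,\ell)$. It is piecewise continuous. For every bounded Borel function $f$, the substitution $s=\sigma(t)$ gives
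\[
\int_{t_\lambda}^{\ell}F'(t)f(\sigma(t)-D_1)\diff t=-\int_{-\ell}^{t_\lambda}F'(s)f(s-D_1)\diff s .
\]
In other words, $\int_{-\ell}^\ell F'(t)f(t-\Delta(t))\diff t=0$. Set $D^0(t)=\Delta(t-\ell)$. By periodicity, for every locally bounded Borel control and every $k\ge0$,
\begin{equation}\label{eq:cancel}
\int_0^{2k\ell}F'(t-\ell)\,\beta u\big(t-D^0(t)\big)\diff t=0 .
\end{equation}
Consider now
\[
z(t)=-\Re\big(\lambda e^{-\lambda(t-\ell)}w^\top Y(t)\big).
\]
Since $\beta v$ is real, we have, for any input $v$,
\begin{equation}\label{eq:z}
\dot z(t)=F'(t-\ell)\,\beta v(t).
\end{equation}
For the delay $D^0$, identities \eqref{eq:cancel} and \eqref{eq:z} give $z(2k\ell)=z(0)$ for all $k$.

The value $z(0)$ is a nonzero linear form in $Y(0)$. Indeed, otherwise $w$ would be a complex multiple of a real vector, which is impossible because $A$ is real and $\lambda$ is not. Let $\Pi$ be the kernel of this form. Since $|z(t)|\le Ce^{-at}\|Y(t)\|$ for some constant $C$, the claim follows.
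\end{proof}

\begin{proof}[Proof of (b)]
The function $D^0$ is smooth outside a discrete set $\Sigma$ that contains $0$. Choose $\chi\in\mathcal C^\infty(\R;[0,1])$ that vanishes on $\R_+$ and near $\Sigma$, and such that $\mathcal E=\{t<0:\chi(t)\ne1\}$ has finite measure. Set
\[
D^1=D_1+\chi\,(D^0-D_1),\qquad D(r)=D^1(-\ln|r|)\ \ (r\ne0),\qquad D(0)=D_1 .
\]
The function $D$ equals $D_1$ on $[-1,1]$. It is therefore smooth on $\R$, and it takes its values in $[D_1,D_2]$.

Suppose that $M$ and $\kappa$ as in the statement exist. Let $j\ge k\ge1$ be integers and let $R_j=e^{2j\ell}$. Fix a vector $Y_*$ at which the linear form $z(0)$ equals $1$. Take $r(0)=R_j$ and $Y(0)=R_jY_*$, and let the other components of the initial state be zero. Let $u$ be a control satisfying \eqref{eq:ges}.

We have $D(r(t))=D^1(t-2j\ell)$. On $[0,2k\ell]$, this function differs from $D^0(t)$ only on a set of measure at most
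\[
\epsilon_{j,k}=\big|\mathcal E\cap[-2j\ell,-2(j-k)\ell]\big| ,
\]
and $\epsilon_{j,k}\to0$ as $j\to\infty$ for fixed $k$. Since $a\ge0$, the function $F'(\cdot-\ell)$ is bounded on $\R_+$. Thus \eqref{eq:cancel}, \eqref{eq:z} and \eqref{eq:ges} give
\[
|z(2k\ell)-R_j|\le CM\epsilon_{j,k}R_j,\qquad |z(2k\ell)|\le CMe^{-2\kappa k\ell}R_j,
\]
with $C$ independent of $j$ and $k$. It follows that $1\le CM(\epsilon_{j,k}+e^{-2\kappa k\ell})$. Letting $j\to\infty$ and then $k\to\infty$ gives a contradiction.
\end{proof}

In Corollary~\ref{cor}, (i) implies (ii) by Theorem~\ref{thm:main}. Next, (ii) implies (iii) because the delays in (iii) are admissible. Finally, if (i) fails, then $\delta\ge\delta^*(\lambda)$ for some eigenvalue $\lambda$ of $A$ with $\Im\lambda>0$, and (iii) fails by Theorem~\ref{thm:sharp}(a).

\section{Conclusion}\label{sec:conclusion}

We have shown that linear plants, including a class of parabolic boundary control systems, can be globally and exponentially stabilized under a known state-dependent input delay without any feasibility condition. The only restriction is a bound on the spread of the delay, and it disappears when the unstable spectrum is real. For a single input, this bound is necessary and sufficient for all delays with values in the given interval to be compensable. For several inputs it is sufficient, and its necessity has been proved only under the eigenvector condition of Theorem~\ref{thm:sharp}. The controller uses the full state, and for state-dependent delays the tolerated perturbations depend on the size of the initial data. Output feedback, nonlinear plants and the exact threshold for general multi-input plants are not settled here.

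\appendix
\section{Proofs of Lemmas~\ref{lem:sup} and~\ref{lem:wp}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
For $\mu>-\alpha$ and $j\in\mathcal J$,
\[
e^{-\mu t}\Big|\int_0^te^{\lambda_j(t-s)}b_jv(s)\diff s\Big|\le\frac{\|b_j\|}{\mu-\Re\lambda_j}\esssup_{s\in[0,t]}e^{-\mu s}\|v(s)\| .
\]
By Assumption~\ref{A2}, $\mu-\Re\lambda_j\ge\min(1,1+\mu/\alpha)|\lambda_j|/\xi$. Hence the series
\[
\sum_{j\in\mathcal J}\frac{\|b_j\|^2}{(\mu-\Re\lambda_j)^2}
\]
converges, and it tends to $0$ as $\mu\to+\infty$ by dominated convergence. Taking $\mu=0$, and using $|e^{\lambda_jt}c_j(0)|\le|c_j(0)|$, we see that the modal expansion of $c(t)$ converges in $\ell^2$ uniformly on bounded intervals. So $X$ is continuous.

If $\|e^{At}\|\le Ce^{\mu_0t}$ and $\mu>\mu_0$, the same estimate holds for the block $Y$ with the factor $C\|B\|/(\mu-\mu_0)$. The block $Z$ is treated in the same way, with any $\mu_0>-\alpha$. Large values of $\mu$ give \eqref{eq:gain}, and $\mu=-\kappa$ gives \eqref{eq:tail}.
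\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
Translating time, we may assume that $\tau=0$. On $\mathcal C^0([0,T];\cH)$ we use the Bielecki norm $\|X\|_\mu=\sup_te^{-\mu t}\|X(t)\|$.

Let $D$, $u$, $d$ and $X(0)$ be given. For a continuous function $\Xi$, the signal $v_\Xi(t)=u(t-D(t,\Xi(t)))+d(t)$ is measurable and bounded by $\|u\|_\infty+\|d\|_\infty$. By \eqref{eq:apriori}, the map $\Xi\mapsto S(\cdot)X(0)+\Phi v_\Xi$ takes all its values in the set of continuous functions bounded by
\[
R_0=C_T\big(\|X(0)\|+\|u\|_\infty+\|d\|_\infty\big).
\]
By \eqref{eq:gain}, its Lipschitz constant on this closed set, for the norm $\|\cdot\|_\mu$, is at most $\gamma(\mu)\Lip(u)L_D(R_0)$. This is less than $1$ for large $\mu$, which proves existence and uniqueness.

For the second claim, the inputs $v$ and $v'$ of the two solutions satisfy
\[
\|v(t)-v'(t)\|\le\Lambda\|X(t)-X'(t)\|+\Lip(u)\|D-D'\|_\infty+\|u-u'\|_\infty+\|d\|_\infty .
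\]
Choose $\mu>0$ such that $\gamma(\mu)\le1$ and $\gamma(\mu)\Lambda\le1/2$. Then \eqref{eq:gain} and \eqref{eq:apriori} give
\[
\tfrac12\|X-X'\|_\mu\le C_T\|X(0)-X'(0)\|+\Lip(u)\|D-D'\|_\infty+\|u-u'\|_\infty+\|d\|_\infty .
\]
Hence \eqref{eq:sens} holds with $\Gamma=2C_Te^{\mu T}$.
\end{proof}

\end{document}
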